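\documentclass[aps,prd,preprint,tightenlines,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Observables sensitive to absolute neutrino masses:\\
Bounds valid for arbitrary non-phantom dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tightest cosmological limits on the sum of neutrino masses, $\Sigma\lesssim0.05$~eV, assume a cosmological constant. We replace this assumption by the single condition $w(z)\ge-1$, with no parametrization. We prove that the cosmological constant is extremal in this class: it maximizes both the combination of acoustic distances through which DESI measures the matter density, and the linear lensing power of the cosmic microwave background (CMB). Neither result is an expansion in $1+w$. From distances alone we obtain $\Sigma<0.11$~eV at 95\% C.L.\ for every flat non-phantom model with standard recombination. This limit has the same statistical error as for a cosmological constant, and needs no model of structure growth or of the lensing amplitude. With CMB lensing added, and within a Gaussian compression of the likelihood that we specify, we show that the published limit $\Sigma<0.053$~eV extends without loss to all smooth non-phantom dark energy. No such model can therefore ease the present tension with oscillation data. We derive the corresponding ranges of the effective masses $m_\beta$ and $m_{\beta\beta}$ of single and double beta decay.
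\end{abstract}
\maketitle

\section{Introduction}

Oscillation experiments now measure the two neutrino squared mass differences at the percent level, but the masses $(m_1,m_2,m_3)$ themselves remain unknown. They are probed by $\beta$ decay, by neutrinoless double beta ($0\nu2\beta$) decay and by cosmology, through
\begin{equation}\label{obs}
m_\beta=\Big(\sum_i|U_{ei}|^2m_i^2\Big)^{1/2},\qquad
m_{\beta\beta}=\Big|\sum_iU_{ei}^2m_i\Big|,\qquad
\Sigma=\sum_im_i\ ,
\end{equation}
where $U$ is the mixing matrix.

In 2006, Fogli {\em et al.}\ \cite{Fogli} constrained these observables jointly. Their limits on $\Sigma$ ranged from 2.3 to 0.17~eV, according to the data used. Today, the CMB and the baryon acoustic oscillations (BAO) measured by the Dark Energy Spectroscopic Instrument (DESI) give, at 95\%, $\Sigma<0.0565$~eV in a Bayesian analysis \cite{DESIIV} and $\Sigma<0.053$~eV in a frequentist one \cite{Chebat}. Both lie below the minimum of 0.059~eV required by oscillations. Like the limits of \cite{Fogli}, they assume a cosmological constant ($\Lambda$CDM), and model dependence has become the main obstacle to using $\Sigma$ in global analyses \cite{Capozzi}.

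It has long been known that phantom dark energy ($w<-1$) relaxes the limit \cite{Hannestad}. For a two-parameter $w(z)$ allowed to cross $-1$, recent limits are 0.166~eV \cite{DESIIV}, or 0.077~eV with galaxy clustering and supernovae \cite{Ivanov}. Ref.~\cite{Qu} studies more flexible forms, and a limit that gives up BAO altogether. In the opposite direction, Vagnozzi {\em et al.}\ \cite{Vagnozzi} found numerically that the limit is not relaxed when the two-parameter form is restricted to $w\ge-1$; see \cite{nonphantom} for such models with DESI data. A numerical study of one family cannot exclude that another non-phantom history hides a larger mass.

The closest analytic work is that of Lewis and Chamberlain \cite{LC}, who derived inequalities on BAO observables from the null energy condition at fixed matter density and acoustic scale. Earlier energy-condition bounds are in \cite{Sen}. We also build on the separation of the mass signal into a geometric part and a lensing part \cite{LW,LK}, and on Weiner's description of the geometric part by a distance interval \cite{Weiner}.

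Here we treat the whole non-phantom class at once. Sections~II and III list the inputs. In Sec.~IV we prove three inequalities, for distances, for the neutrino density and for growth. In Sec.~V we derive from them a new limit from distances alone, and the extension of the best $\Lambda$CDM limits to the whole class. To our knowledge these are the first limits on $\Sigma$ from CMB and BAO data shown to hold for every $w(z)\ge-1$. The gain is in the hypotheses: we do not lower the $\Lambda$CDM number itself. Section~VI concerns laboratory searches, and Sec.~VII concludes. Our numerical results follow from published summaries by the arithmetic shown; no likelihood code was run.

\section{Input from oscillation and beta decay experiments}

From JUNO \cite{JUNO} we take
\begin{equation}
m_3^2-m_1^2=+2.509\times10^{-3}\ \mathrm{eV}^2\ \ \mathrm{(NH)},\qquad
-2.482\times10^{-3}\ \mathrm{eV}^2\ \ \mathrm{(IH)},
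\end{equation}
for normal and inverted hierarchy. We also use $m_2^2-m_1^2=7.53\times10^{-5}$~eV$^2$ and $\sin^2\theta_{12}=0.3096$ \cite{Esteban}, and $\sin^2\theta_{13}=0.0223$ \cite{Capozzi}. Their errors affect the observables (\ref{obs}) by about 1~meV or less, and are neglected. These values imply $\Sigma\ge0.059$~eV (NH) and $\Sigma\ge0.100$~eV (IH). A recent global fit favors NH by $\Delta\chi^2=14.1$ \cite{global}, but we report both hierarchies.

The direct limits at 90\% C.L.\ are $m_\beta<0.45$~eV \cite{KATRIN} and $T^{0\nu}_{1/2}(^{136}\mathrm{Xe})>3.8\times10^{26}$~yr \cite{KZ}. The latter corresponds to $m_{\beta\beta}<28$--$122$~meV, depending on the nuclear matrix element. We use them only for comparison.

\section{Input from cosmological data}

We consider flat Friedmann models with conserved baryons and cold dark matter, stable relic neutrinos of standard abundance, and standard physics up to recombination. All remaining energy is called dark energy. It is assumed to be negligible at recombination, and to be {\em non-phantom}, meaning that $\rho+p\ge0$. Equivalently, its density is a nondecreasing function of redshift. This includes any number of minimally coupled canonical scalar fields with any potential. The density need not be positive.

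Let $x=1+z$ and $H_{100}^{-1}=2997.92$~Mpc (with $c=1$). Let $\omega_{bc}=\omega_b+\omega_c$ be the physical density of baryons and cold dark matter, in units of which we measure all densities:
\begin{equation}\label{W}
W(z)\equiv\frac{H^2(z)}{H_{100}^2\,\omega_{bc}}
=x^3+(\epsilon-n)x^4+\rho_\nu(z)+\rho_{\rm de}(z)\ .
\end{equation}
Here $n=1.7095\times10^{-5}/\omega_{bc}$ is the density that neutrinos would have today if massless, and $\epsilon=4.1823\times10^{-5}/\omega_{bc}$ includes the photons as well. The neutrino rest-mass density is $f=\Sigma/(93.14\,\omega_{bc}\ \mathrm{eV})$. In units of the drag horizon $r_d$, the radial and transverse distances are
\begin{equation}\label{dist}
d_H(z)=A\,W^{-1/2},\qquad d_M(z)=A\int_0^zW^{-1/2}dz',\qquad
A=\frac{1}{H_{100}\sqrt{\omega_{bc}}\;r_d}\ .
\end{equation}
The CMB acoustic angle $\theta_*$ gives $d_*\equiv d_M(z_*)=r_*/(r_d\theta_*)$, where $r_*$ is the sound horizon at $z_*=1090$.

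We study two cases.
\begin{description}
\item[1)] {\bf Distances only.} We use the six anisotropic DESI DR2 measurements in Table~\ref{tabBAO}, together with the Planck PR4 parameters of Lemos and Lewis \cite{LL}, who marginalize over the lensing spectrum and other late-time effects.
\item[2)] {\bf Distances and CMB lensing.} These are the data of the CMB+BAO analyses in \cite{Chebat,DESIIV}. In this case we also assume general relativity, and dark energy that does not cluster.
\end{description}

\begin{table}[t]
\caption{\label{tabBAO} DESI DR2 distances and their correlation coefficients. The first five rows are from \cite{DESIII}; the last is the Lyman-$\alpha$ full-shape result \cite{DESIIV}. The weights $(\alpha_i,\beta_i)$ are used in Sec.~V.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$z_i$ & $d_M$ & $d_H$ & Correlation & $\alpha_i$ & $\beta_i$\\
\hline
0.510 & $13.588\pm0.167$ & $21.863\pm0.425$ & $-0.459$ & 0.296 & 0.086\\
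0.706 & $17.351\pm0.177$ & $19.455\pm0.330$ & $-0.404$ & 0.273 & 0.092\\
0.934 & $21.576\pm0.152$ & $17.641\pm0.193$ & $-0.416$ & 0.396 & 0.179\\
1.321 & $27.601\pm0.318$ & $14.176\pm0.221$ & $-0.434$ & 0.091 & 0.063\\
1.484 & $30.512\pm0.760$ & $12.817\pm0.516$ & $-0.500$ & 0.017 & 0.012\\
2.330 & $39.32\pm0.33$ & $8.600\pm0.066$ & $+0.225$ & 0.074 & $-0.234$
\end{tabular}
\end{ruledtabular}
\end{table}

The CMB parameters for case 1 are \cite{LL}
\begin{equation}\label{cmb}
100\,\theta_*=1.04103(26),\qquad\omega_b=0.02223(15),\qquad\omega_{bc}=0.14143(122)\ .
\end{equation}
The last error and the correlations, $+0.33$ for $(\theta_*,\omega_b)$, $-0.38$ for $(\theta_*,\omega_{bc})$ and $-0.53$ for $(\omega_b,\omega_{bc})$, are from the compressed form of this likelihood in \cite{DESIII}.\footnote{The mean quoted there is $\omega_{bc}=0.14208$. It would tighten our limit, and we keep the value of \cite{LL}.} For the sound horizons we use
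\begin{equation}\label{rd}
r_d=147.09\Big(\frac{\omega_b}{0.02237}\Big)^{-0.128}\Big(\frac{\omega_{bc}}{0.14237}\Big)^{-0.2535}\mathrm{Mpc},\qquad
\frac{r_*}{r_d}=\frac{144.43}{147.09}\Big(\frac{\omega_b}{0.02237}\Big)^{0.05}.
\end{equation}
The exponents of $r_d$ are from \cite{Aubourg}. The normalizations and the last exponent follow from the fits in Table~2 of \cite{Planck}. At the central values,
\begin{equation}\label{central}
r_d=147.456\ \mathrm{Mpc},\quad A=54.0614,\quad d_*=94.292,\quad f=\Sigma/(13.17\ \mathrm{eV})\ ,
\end{equation}
with $\epsilon=2.957\times10^{-4}$ and $n=1.209\times10^{-4}$.

\section{Inequalities for non-phantom dark energy}

\subsection{Distances}

We compare $W>0$ with a positive, increasing reference function $E$ on $[0,z_*]$. Both are taken continuous and piecewise differentiable. Define
\begin{equation}
u=E^{-1/2},\quad j=E^{-3/2},\quad I(z)=\int_0^zu\,dz',\quad J(z)=\int_0^zj\,dz',\quad R(z)=\frac{J_*-J(z)}{j(z)}\ .
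\end{equation}
Subscripts $i$ and $*$ denote values at $z_i$ and $z_*$. For a redshift $0<z_i<z_*$ and weights $\alpha_i>0$ and $\beta_i$, consider the linear functional
\begin{equation}\label{Li}
{\cal L}_i[v]=\gamma_i\int_0^{z_*}v\,dz-\alpha_i\int_0^{z_i}v\,dz-\beta_i\,v(z_i),\qquad
\gamma_i=\frac{\alpha_iJ_i+\beta_ij_i}{J_*}\ .
\end{equation}

\medskip\noindent{\bf Proposition 1.} {\em The inequality ${\cal L}_i[W^{-1/2}]\le{\cal L}_i[E^{-1/2}]$ holds for all $W$ with $W-E$ nondecreasing if and only if}
\begin{equation}\label{adm}
-J_i/j_i\le\beta_i/\alpha_i\le R_i\ .
\end{equation}

\noindent{\em Proof.} Write $E^{-1/2}-W^{-1/2}=g\,j$, so that $g=E-E^{3/2}W^{-1/2}$. With $r=(E/W)^{1/2}$,
\begin{equation}\label{gprime}
g'=\Big(1-\frac32r\Big)E'+\frac12r^3W'
=\frac12\,r^3\,(W-E)'+\frac12\,(r-1)^2(r+2)\,E'\ .
\end{equation}
Both terms are nonnegative, so $g$ is nondecreasing. The definition of $\gamma_i$ gives $\beta_ij_i=\gamma_i(J_*-J_i)-(\alpha_i-\gamma_i)J_i$, and therefore
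\begin{equation}\label{sumrule}
{\cal L}_i[g\,j]=\gamma_i\int_{z_i}^{z_*}(g-g_i)\,j\,dz+(\alpha_i-\gamma_i)\int_0^{z_i}(g_i-g)\,j\,dz\ .
\end{equation}
Both integrals are nonnegative. Condition (\ref{adm}) is the same as $0\le\gamma_i\le\alpha_i$, which proves sufficiency.

For necessity, note that $g$ has the sign of $W-E$. If $\gamma_i<0$, take $W-E$ to vanish up to $z_i$ and to increase above it. If $\gamma_i>\alpha_i$, take it negative below $z_i$ and zero from $z_i$ on. In either case (\ref{sumrule}) is negative. $\square$\medskip

Condition (\ref{adm}) is the one that a first-order calculation would give. Equation~(\ref{gprime}) shows that the nonlinear terms have the same sign, so that the inequality holds however far $W$ is from $E$.

\subsection{Neutrino density}

The next result removes the dependence on the mass hierarchy and on the shape of the momentum distribution.

\medskip\noindent{\bf Proposition 2.} {\em Let $\bar\rho_f=x^3\sqrt{f^2+n^2x^2}$. For any masses whose rest-mass density is at least $f$, the difference $\rho_\nu-\bar\rho_f$ is nondecreasing in $z$.}

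\medskip\noindent{\em Proof.} Let $N$ be the comoving number density, and let $\langle\cdot\rangle$ average over species and comoving momenta $q$. Suppose first that $N\langle m\rangle=f$. We have $N\langle q\rangle=n$ and $\rho_\nu=Nx^3\langle\sqrt{m^2+q^2x^2}\rangle$, so that
\begin{equation}
\frac{d\rho_\nu}{dx}=3Nx^2\langle F(m,qx)\rangle,\qquad
F(m,p)=\sqrt{m^2+p^2}+\frac{p^2}{3\sqrt{m^2+p^2}}\ .
\end{equation}
In polar coordinates in the $(m,p)$ plane, $F$ is the radius times $k(\vartheta)=(7-\cos2\vartheta)/6$. Such a function is convex when $k+k''\ge0$, and here $k+k''=\frac76+\frac12\cos2\vartheta>0$. Jensen's inequality then gives
\begin{equation}
d\rho_\nu/dx\ge3x^2F(f,nx)=d\bar\rho_f/dx\ .
\end{equation}
If the rest-mass density is $\tilde f>f$, it remains to note that
\begin{equation}
\bar\rho_{\tilde f}-\bar\rho_f=\frac{(\tilde f^2-f^2)\,x^2}{\sqrt{n^2+\tilde f^2/x^2}+\sqrt{n^2+f^2/x^2}}
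\end{equation}
is increasing. $\square$\medskip

Consequently, every non-phantom model with rest-mass density at least $f$ has $W-E_f$ nondecreasing, where
\begin{equation}\label{Ef}
E_f=x^3+(\epsilon-n)x^4+\bar\rho_f+\lambda
\end{equation}
and $\lambda$ is {\em any} constant.

\subsection{Growth, $\sigma_8$ and lensing}

Each non-phantom model has a {\em matched} $\Lambda$CDM model, with the same early universe, the same neutrino masses and the same $d_*$. Its constant exists by continuity, and lies between $\rho_{\rm de}(0)$ and $\rho_{\rm de}(z_*)$. We compare the linear, subhorizon density contrast $\delta$ of baryons and cold dark matter in the two models, on scales where no other component clusters.

\medskip\noindent{\bf Proposition 3.} {\em At equal conformal time, the scale factor and the growing mode satisfy $a\ge a_\Lambda$ and $0<\delta\le\delta_\Lambda$. In linear theory and in the Limber approximation, the CMB lensing spectrum satisfies $C^{\phi\phi}_\ell\le C^{\phi\phi}_{\ell,\Lambda}$ at each multipole.}

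\medskip\noindent{\em Proof.} The difference $W^{-1/2}-W_\Lambda^{-1/2}$ can change sign only once, from positive to negative, and its integral over $[0,z_*]$ vanishes. Hence the comoving distance obeys $\chi(z)\ge\chi_\Lambda(z)$, as shown in \cite{LC}. The two models share $\chi_*$, so equal conformal time $\eta=\chi_*-\chi$ means equal $\chi$, and there $a\ge a_\Lambda$.

The growth equation is $(a\dot\delta)\dot{}=K\delta$, where dots denote $d/d\eta$ and $K=\frac32H_{100}^2\omega_{bc}$ is common to both models. Start at a time $\eta_1$ after baryon decoupling when dark energy is still negligible. The initial values $a_1$, $\delta_1>0$ and $\dot\delta_1\ge0$ are then common, and
\begin{equation}
\delta(\eta)=\delta_1+\int_{\eta_1}^\eta\frac{d\eta'}{a(\eta')}\Big[a_1\dot\delta_1+K\int_{\eta_1}^{\eta'}\delta(\eta'')\,d\eta''\Big]\ .
\end{equation}
Iteration of this Volterra equation gives a convergent series of nonnegative terms, none of which increases when $a$ is increased. Thus $\delta\le\delta_\Lambda$.

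The gravitational potential is $\Phi\propto K\delta/a$, so its power spectrum obeys $P_\Phi\le P_{\Phi,\Lambda}$ at equal wavenumber and time. In
\begin{equation}
C_\ell^{\phi\phi}=4\int_0^{\chi_*}d\chi\,\Big(\frac{\chi_*-\chi}{\chi_*\chi^2}\Big)^2P_\Phi\Big(\frac{\ell+1/2}{\chi},\,\chi_*-\chi\Big)
\end{equation}
the kernel and the arguments are the same in both models, and the claim follows. $\square$\medskip

Also $H_0\le H_{0,\Lambda}$, so the radius $8h^{-1}$~Mpc is at least as large as in the matched model. Since the fluctuation amplitude falls with radius, $\sigma_8\le\sigma_{8,\Lambda}$. Non-phantom dark energy thus cannot make up for the decrease of $\sigma_8$ with $\Sigma$ that was examined in \cite{Fogli}. A nearly one-sided behavior of growth in quintessence models was found numerically in \cite{MHH}. Comparing at equal conformal time makes it exact.

\section{Bounds on $\Sigma$: Results for two input data sets}

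\subsection{Case with distances only}

We first find the combination of distances that would be optimal in $\Lambda$CDM, and then show that it satisfies Proposition~1. The reference is $E_0=x^3+\epsilon x^4+\lambda$ with $\lambda=2.3$. Its integrals, obtained from the binomial series in $\lambda/x^3$ and from Simpson's rule, are listed in Table~\ref{tabREF}.

\begin{table}[t]
\caption{\label{tabREF} The reference model $E_0=x^3+2.957\times10^{-4}x^4+2.3$. The last two columns verify the upper inequality in Eq.~(\ref{adm}). The lower one matters only at $z=2.33$, where $-J/j=-24$.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$z$ & $I$ & $u$ & $J$ & $j$ & $\beta/\alpha$ & $R$\\
\hline
0.510 & 0.24666 & 0.41723 & 0.05882 & 0.07263 & 0.291 & 0.608\\
0.706 & 0.32382 & 0.37094 & 0.07081 & 0.05104 & 0.337 & 0.631\\
0.934 & 0.40288 & 0.32380 & 0.08036 & 0.03395 & 0.452 & 0.667\\
1.321 & 0.51520 & 0.25983 & 0.08994 & 0.01754 & 0.692 & 0.744\\
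1.484 & 0.55575 & 0.23811 & 0.09245 & 0.01350 & 0.706 & 0.781\\
2.330 & 0.72059 & 0.15959 & 0.09897 & 0.00406 & $-3.16$ & 0.991\\
1090 & 1.74273 & & 0.10300 & & &
\end{tabular}
\end{ruledtabular}
\end{table}

At fixed $d_*$, a change of the $\Lambda$CDM matter density moves the pair $(d_M,d_H)$ at $z_i$ along the vector $(J_i-\kappa I_i,\ j_i-\kappa u_i)$, where $\kappa=J_*/I_*$. The least-squares weights are this vector multiplied by the inverse covariance matrix of the pair. Normalized to $\sum_i\gamma_i=1$, they agree with the weights of Table~\ref{tabBAO} to within about 0.002. We adopt the tabulated weights as exact, and define
\begin{equation}\label{L}
L=d_*-\sum_i\big[\alpha_i\,d_M(z_i)+\beta_i\,d_H(z_i)\big]\equiv A\,{\cal L}[W^{-1/2}]\ .
\end{equation}
Table~\ref{tabREF} shows that {\em each DESI bin satisfies condition (\ref{adm})}. This depends on the DESI covariances, and it is the reason why the extension to all non-phantom models costs no precision.

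The functional ${\cal L}$ equals $\sum_i{\cal L}_i$ when $\sum_i\gamma_i=1$, that is, when ${\cal L}[j]=0$. At $\lambda=2.3$ one has ${\cal L}[j]\simeq2\times10^{-5}$, with slope $0.004$ in $\lambda$, so there is a root within 0.01 of this value. The same holds for $E_f/(1+f)$ with $f\le0.012$, and for $\omega_{bc}$ within 3\% of (\ref{cmb}). Indeed, this function differs from the tabulated form by less than $1.4\times10^{-4}x^4$, which moves the root by less than 0.01 and leaves the margins in Table~\ref{tabREF} intact.

Let $G(f)={\cal L}[E_f^{-1/2}]$ at the root. Propositions~1 and 2 give $L\le A\,G(f)$ for every non-phantom model whose neutrino rest-mass density is at least $f$. Equivalently,
\begin{equation}\label{main}
\boxed{\;S\equiv2\ln\frac{A\,G(0)}{L}\ \ge\ s(f)\equiv2\ln\frac{G(0)}{G(f)}\ \ge\ 0\;}
\end{equation}
and $s$ is nondecreasing. The left side is measurable, and the right side does not involve the dark energy. Equality in $S\ge s(f)$ holds for $W=E_f$.

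We now evaluate $s(f)$; an expansion of the same form for a single distance interval is given in \cite{Weiner}. Since ${\cal L}[j]=0$, the shift of $\lambda$ does not contribute at first order, and
\begin{equation}
G(0)\,s\simeq{\cal L}[x^3\psi j],\qquad\psi=\sqrt{f^2+n^2x^2}-nx\equiv f-\varphi\ .
\end{equation}
First set $\epsilon=0$ and $z_*=\infty$. Then ${\cal L}[x^3j]={\cal L}[u]-\lambda{\cal L}[j]=1.271$. At large $x$ we have $x^3j\simeq x^{-3/2}$, and
\begin{equation}
\int_0^\infty\varphi\,x^{-3/2}dx=\frac{\Gamma(-1/4)^2}{4\sqrt\pi}\sqrt{fn}=3.389\sqrt{fn}\ .
\end{equation}
The difference between ${\cal L}[x^3\varphi j]$ and this integral comes from low redshift, where $\varphi\simeq nx$. It equals $(0.590-0.066-3.650)\,n=-3.13\,n$. The three numbers are the part of ${\cal L}[x^4j]$ from $x\le3.33$, the integral of $x^4j-x^{-1/2}$ over $x>3.33$, and $-2\sqrt{3.33}$. Hence
\begin{equation}
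G(0)\,s\simeq1.271f-3.389\sqrt{fn}+3.13\,n\ .
\end{equation}
Three small terms have been omitted:
\begin{itemize}
\item Radiation and the finite $z_*$ subtract at most
\[
\frac32\epsilon\int_0^\infty\psi\,x^{-1/2}dx+\int_{x_*}^\infty\psi\,x^{-3/2}dx\le3.71\,\epsilon f\sqrt{f/n}+\frac{f^2}{3n\,x_*^{3/2}}\ .
\]
\item The next term in the expansion of $\varphi$ subtracts about $1.4\,n^2/f$.
\item The second order in $\psi$ subtracts up to about $0.6f^2$, as in $\ln(1+f)\simeq f-f^2/2$.
\end{itemize}
For $0.004\le f\le0.012$ their sum is below $0.02f$. Subtracting this amount in full, we obtain the conservative form
\begin{equation}\label{sf}
G(0)\,s(f)\ge1.25f-3.39\sqrt{fn}+3.1\,n\ .
\end{equation}

It remains to measure $S$. Tables~\ref{tabBAO} and \ref{tabREF} and Eq.~(\ref{central}) give
\begin{equation}
G(0)=1.74273-0.54046=1.20227,\qquad \hat L=94.292-29.105=65.187\ .
\end{equation}
The six bins contribute $(21.2,\,20.7,\,30.9,\,6.8,\,1.3,\,6.7)\times10^{-4}$ to the variance of $\hat L$. The BAO error is thus $0.094$ on $\hat L$, and $2.87\times10^{-3}$ on $\hat S$. From Eq.~(\ref{rd}) and the dependence of $G(0)$ on $\epsilon$,
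\begin{equation}\label{prop}
\delta\hat S=2.89\,\delta\ln\theta_*+0.11\,\delta\ln\omega_b-0.48\,\delta\ln\omega_{bc}\ ,
\end{equation}
which gives a CMB error of $4.91\times10^{-3}$, correlations included. The result is
\begin{equation}\label{Shat}
\hat S=(-5.8\pm5.7)\times10^{-3}\ .
\end{equation}
We take the errors as Gaussian. We also neglect the effect of the masses on the calibration (\ref{cmb}), since in the relevant range they change the total density at recombination by less than 0.1\%.

By (\ref{main}), $S\ge0$ in every model of the class. The Feldman--Cousins construction \cite{FC} for a nonnegative Gaussian mean therefore applies to $S$ directly. For a measured value $t<0$, in units of the error, the 95\% upper limit $\mu$ solves
\begin{equation}\label{FC}
Q(\mu-t)+Q\big(\sqrt{\mu^2-2\mu t}\,\big)=0.05\ ,
\end{equation}
where $Q$ is the upper tail of the unit normal distribution. With $t=-1.03$ one finds $\mu=1.08$, so that $S<6.2\times10^{-3}$. Equations~(\ref{main}) and (\ref{sf}) then give $f<8.4\times10^{-3}$, or
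\begin{equation}\label{limit1}
\boxed{\;\Sigma<0.11\ \mathrm{eV}\quad\text{(95\% C.L., any non-phantom dark energy)}\;}
\end{equation}
Whenever the upper limit on $S$ is correct, so is the limit on $\Sigma$. The coverage is thus at least 95\% for each dark energy history separately, and no prior on $w(z)$ is involved.

The limit benefits from a fluctuation of one standard deviation: for $\hat S=0$ it would be about 0.18~eV. A newer calibration, which adds ACT and SPT data and prefers a higher $\omega_b$ \cite{Lodha}, is not used here. Its effect on $\hat S$ can be found from (\ref{prop}).

\subsection{Case with distances and CMB lensing}

In a $\Lambda$CDM analysis of CMB and BAO data, the information on $\Sigma$ comes from distances and from lensing \cite{LW,LK}. We describe it by two numbers. The first, $y_1$, is $\hat S$ formed with the least-squares weights of the BAO points used. The second, $y_2$, is the logarithm of the ratio of the predicted to the measured lensing amplitude. The prediction is made from the early-universe parameters, for massless neutrinos and a cosmological constant. We assume the following.
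\begin{itemize}
\item[(i)] The likelihood of $\Sigma$ is that of a Gaussian vector $y=(y_1,y_2)$ with fixed covariance $V$. Both components of its $\Lambda$CDM mean $\bar y(\Sigma)$ increase with $\Sigma$.
\item[(ii)] The lensing amplitude is an average of $C_\ell^{\phi\phi}$ with nonnegative weights, over scales where Proposition~3 applies.
\item[(iii)] $V_{12}\le0$. This is the sign produced by the main shared error: overestimating $\omega_{bc}$ lowers $y_1$, by (\ref{prop}), and raises the predicted lensing and hence $y_2$.
\end{itemize}
This compression leaves out nonlinear lensing, the shape of the lensing spectrum and the late integrated Sachs--Wolfe effect. We have not tested it against the full likelihoods, and the results of this subsection are conditional on it.

\medskip\noindent{\bf Proposition 4.} {\em Assume (i)--(iii). Let the true model be smooth and non-phantom, with a matched constant $1\le\lambda\le5$, and let its data be analyzed as if it were $\Lambda$CDM. For each realization of the noise, the Bayesian upper limit on $\Sigma$, for any prior, is at least as large as it would be in the matched model. The same holds for the Feldman--Cousins limit when $\bar y$ is linear in $\Sigma$.}\medskip

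The range of $\lambda$ corresponds to $0.17\lesssim\Omega_m\lesssim0.5$, far wider than the CMB allows for the masses of interest.

\medskip\noindent{\em Proof.} Take the matched model as the reference $E$. We first check (\ref{adm}). The bound $R_i=\int_{z_i}^{z_*}(E_i/E)^{3/2}dz$ increases with $\lambda$, starting from $R_i\simeq2x_i/7$ at $\lambda=0$. This settles the three lowest bins. For the next two, $R=0.699$ and $0.741$ at $\lambda=1$, which suffices. For the last bin, $J/j>5$ when $\lambda\le5$. The analyses considered use the earlier Lyman-$\alpha$ BAO point, with $\beta/\alpha\simeq-0.5$. They also use an isotropic point at $z=0.295$, which after linearization in the two distances has $\beta/\alpha=d_M/2d_H\simeq0.16$. Both satisfy (\ref{adm}).

Since $d_*$ is matched, the terms proportional to $\gamma_i$ cancel in Proposition~1, which then gives $L\le L_\Lambda$. By Proposition~3 and (ii), the lensing amplitude does not exceed its matched value either. The data vector is therefore shifted from the matched one by a vector $\Delta$ with nonnegative components.

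As a function of the trial mass $\Sigma'$, the shift multiplies the likelihood by a constant times
\begin{equation}
\exp\big[\Delta^TV^{-1}\bar y(\Sigma')\big]\ .
\end{equation}
By (iii), all entries of $V^{-1}$ are nonnegative, so this factor is nondecreasing in $\Sigma'$. It can only increase the posterior odds that $\Sigma'$ exceeds any given value, and hence every posterior quantile. If $\bar y$ is linear, the factor moves the minimum of the $\chi^2$ parabola upward at fixed width, which cannot lower the Feldman--Cousins limit. $\square$\medskip

A $\Lambda$CDM upper limit is therefore no more likely to exclude the true mass in a smooth non-phantom universe than in a $\Lambda$CDM one. Under (i)--(iii), the limits
\begin{equation}\label{limit2}
\Sigma<0.053\ \mathrm{eV}\ \ \text{\cite{Chebat}},\qquad\Sigma<0.0565\ \mathrm{eV}\ \ \text{\cite{DESIIV}}
\end{equation}
retain their validity over the whole class. So do the limits of \cite{Chebat} on the lightest mass, 20~meV (NH) and 19~meV (IH).

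Since (\ref{limit2}) lies below the oscillation minimum, it is best read as a statement about the tension. Limits this low are no more probable with any smooth non-phantom dark energy than with a cosmological constant.

\subsection{Overview of both cases}

To combine case 1 with oscillations, we move the physical boundary in the Feldman--Cousins construction to the minimum mass of each hierarchy. By (\ref{sf}), $S\ge2.9\times10^{-3}$ for NH and $S\ge5.5\times10^{-3}$ for IH. Measured from these boundaries, $t=-1.53$ and $-2.00$, and (\ref{FC}) gives $\mu=0.80$ and $0.62$. Thus $S<7.4\times10^{-3}$ and $S<9.1\times10^{-3}$, which correspond to $\Sigma<0.129$~eV (NH) and $\Sigma<0.153$~eV (IH).

The quantities $\Sigma$, $m_\beta$ and the largest $m_{\beta\beta}$ all increase with the lightest mass, so their ranges follow by substitution in (\ref{obs}). They are listed in Table~\ref{tabRANGE}.

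\begin{table}[t]
\caption{\label{tabRANGE} Allowed ranges in meV at 95\% C.L., for arbitrary non-phantom dark energy, with each hierarchy taken separately. Case 2 uses the lightest-mass limits of \cite{Chebat}, and is conditional on assumptions (i)--(iii).}
\begin{ruledtabular}
\begin{tabular}{clcccc}
Case & Hierarchy & Lightest mass & $m_\beta$ & $m_{\beta\beta}$ & $\Sigma$\\
\hline
1 & Normal & $<34$ & $[9,\,35]$ & $[0,\,35]$ & $[59,\,129]$\\
2 & & $<20$ & $[9,\,22]$ & $[0,\,21]$ & $[59,\,96]$\\
\hline
1 & Inverted & $<33$ & $[49,\,60]$ & $[18,\,59]$ & $[100,\,153]$\\
2 & & $<19$ & $[49,\,53]$ & $[18,\,53]$ & $[100,\,126]$
\end{tabular}
\end{ruledtabular}
\end{table}

These results compare with earlier ones as follows.
\begin{itemize}
\item Case 1 is stronger than the most aggressive limit of \cite{Fogli}, 0.17~eV, which needed both $w=-1$ and a model of the Lyman-$\alpha$ flux power.
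\item Case 1 is numerically weaker than (\ref{limit2}), but it cannot be evaded by changing the reionization optical depth, the lensing amplitude or the growth of structure.
\item Case 2 keeps the best CMB+BAO values while enlarging the model from one constant to an arbitrary monotonic function. It explains the numerical finding of \cite{Vagnozzi}, and shows that it does not depend on the parametrization.
\item The limits of \cite{DESIIV,Ivanov,Qu} that allow $w<-1$ refer to different classes of models, and are neither implied by ours nor imply them.
\end{itemize}

\section{Implications for future $\beta$ and $0\nu2\beta$ decay searches}

For light Majorana neutrino exchange, $T^{0\nu}_{1/2}\propto m_{\beta\beta}^{-2}$. Scaling from \cite{KZ}, the NH range of case 1 requires a $^{136}$Xe half-life above about $2\times10^{26}$~yr for the largest matrix element, and $5\times10^{27}$~yr for the smallest. In case 2 these become $7\times10^{26}$~yr and $1\times10^{28}$~yr.

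A laboratory signal with $m_\beta$ or $m_{\beta\beta}$ well above 35~meV (NH) or 60~meV (IH) would conflict with the measured distances. No quintessence potential, and no modification of structure growth alone, could remove the conflict. It would point to a systematic error, to another $0\nu2\beta$ mechanism, or to the failure of an assumption of Sec.~III. The possibilities include phantom behavior, spatial curvature, nonconserved dark matter, and nonstandard recombination or relic neutrinos.

\section{Conclusions}

We have proved that, among non-phantom dark energy models, the cosmological constant maximizes the least-squares combination of DESI and CMB distances and, at fixed acoustic scale, the linear CMB lensing power. Neutrino masses lower both quantities, so non-phantom dynamics cannot conceal them.

Distances alone give $\Sigma<0.11$~eV at 95\% C.L.\ for the whole class. In combination with oscillation data they give $m_\beta<35$~meV and $m_{\beta\beta}<35$~meV for normal hierarchy. With CMB lensing, and under the stated compression of the likelihood, the $\Lambda$CDM limit $\Sigma<0.053$~eV extends to every smooth non-phantom model.

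The phantom-crossing histories currently preferred by two-parameter fits \cite{DESIIV} lie outside this class. Our results show that, if smooth and noninteracting dark energy is what reconciles cosmology with oscillations, phantom behavior is necessary.

\end{document}
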